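\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Geq}{\succsim}

\title{Expected utility without expectations:\\ the square-root barrier and the weak expectation rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
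We determine how far expected utility theory can be extended to lotteries that have no expectation.
Preferences are required to be complete, to satisfy independence and stochastic dominance, to be unaffected by independent background risk, and to respect rescaling and reflection of utility.
No continuity is assumed.
On the set of all lotteries these requirements are inconsistent, even if dominance and reflection are dropped.
On a domain closed under mixtures, sums, rescaling and passage to lighter tails, they are consistent if and only if every lottery $X$ in it satisfies
$\liminf_{x\to\infty}\Prob(|X|>x)\,\E\min(|X|,x)=0$.
In particular, they are consistent on the lotteries with a finite $p$th moment exactly when $p\ge 1/2$.
On the lotteries with tails $o(x^{-1/2})$, they imply that any lottery with a weak expectation is worth exactly that amount.
More generally, we identify all the indifferences they imply between lotteries with tails $O(1/x)$.
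\end{abstract}

\section{Introduction}

When utility is unbounded, a lottery may have no expected utility.
The expectation may be infinite, as in the St Petersburg game, or undefined, as in the Pasadena game of \citet{NH2004}.
The usual axioms say little about such cases.
\citet{Fine2008} showed that they allow the Pasadena game to have any value, and \citet{HN2006,HN2008} called for further axioms.
The best known proposal for what the values should be is that of \citet{Easwaran2008}: a lottery is worth its \emph{weak expectation}, the limit in probability of its average payoff over many plays.
But it has been disputed why such a limit should bear on a single play.%
\footnote{See \citet{Alexander2011} and \citet{SH2011}. Other proposals are discussed in section~\ref{S:literature}.}

A natural source of further axioms is the list of invariances that expectations have where they exist.
The comparison of two lotteries is preserved when the stakes of both are doubled, and reversed when gains and losses are exchanged.
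It is also preserved when the same independent lottery is added to both, so that a decision maker may ignore unrelated risks.
\citet{Goodsell2025} showed that the first two invariances can be kept on the set of all lotteries.
The third is the subject of a separate literature on background risk and additive statistics.%
\footnote{See \citet{RS1988}, \citet{Tarsney2018}, \citet{PST2020}, \citet{FMT} and \citet{MPST2024}.}
We ask on which domains the three can be combined, and what values they then determine.

Section~\ref{S:main} gives the answers.
Theorem~\ref{T:impossible} shows that neither scale invariance nor reflection can be combined with invariance under background risk on the set of all lotteries.
Theorem~\ref{T:domain} gives a necessary and sufficient condition for a domain to support all the axioms.
The boundary lies at tails of order $1/\sqrt{x}$, far beyond the order $1/x$ at which expectations cease to exist.
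Theorem~\ref{T:values} shows that just inside this boundary the axioms have strong consequences, and describes exactly which lotteries with tails $O(1/x)$ they require to be indifferent.

Section~\ref{S:applications} has two applications.
One derives Easwaran's rule, for every lottery that has a weak expectation, from axioms that mention neither repeated play, nor truncation, nor limits.
The other identifies the moment condition under which the mean extends to a monotone, additive and mixture-preserving statistic, once infinite values are allowed.

Section~\ref{S:literature} compares our results with earlier ones.
The closest are those of \citet{Goodsell2024,Goodsell2025}, whose method of constructing preferences we use for the existence half of Theorem~\ref{T:domain}, and of \citet{FMT}.
Our main tool is the factorization of signed measures into convolution products with controlled tails.
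Proofs are collected in section~\ref{S:proofs}.

\section{Main results}\label{S:main}

\subsection{Lotteries without expectations}\label{S:lotteries}

A \emph{lottery} is a Borel probability measure on $\R$, whose points are amounts of utility.
It is \emph{simple} if its support is finite.
We often name a lottery by a random variable with that distribution, and the point mass $\delta_m$ by the number $m$.
In expressions such as $X+Z$ and $AX$ the two variables are always independent.
So sums correspond to convolutions, written $\mu*\rho$.
We say that $X$ \emph{strictly dominates} $Y$ if their distributions differ and $\Prob(X>x)\ge\Prob(Y>x)$ for all $x$.

If $X$ has distribution $\mu$, we measure its size by
\[
T_\mu(x)=\Prob(|X|>x),\qquad M_\mu(x)=\E\min(|X|,x)=\int_0^xT_\mu(y)\dd y .
\]
We call $T_\mu$ the \emph{tail} of $\mu$.
For $R>0$ let $c_R(x)=\max(-R,\min(x,R))$, and call $\E c_R(X)$ the \emph{clipped mean} of $X$ at $R$.

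The lottery $X$ has \emph{weak expectation} $m$ if the average of $n$ independent copies of $X$ converges in probability to $m$.
This happens if and only if $xT_\mu(x)\to0$ and $\E[X1_{|X|\le x}]\to m$ as $x\to\infty$ \citep[VII.7]{Feller1971}.
Equivalently, $X$ has tail $o(1/x)$ and its clipped means converge to $m$.

\begin{example}\label{ex:games}
In each of the following, $n$ ranges over the positive integers.
The \emph{Pasadena game} pays $(-1)^{n-1}2^n/n$ with probability $2^{-n}$.
It has no expectation, but it has weak expectation $\log 2$.
The \emph{Arroyo game} of \citet{Bartha2016} pays $(-1)^{n-1}(n+1)$ with probability $1/(n(n+1))$.
The \emph{alternating St Petersburg game} pays $(-2)^n$ with probability $2^{-n}$.
These last two have tails of exact order $1/x$, so neither has a weak expectation.
\end{example}

\begin{example}\label{ex:branching}
In the \emph{branching game} a fair coin is tossed.
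On heads the player receives one unit.
On tails she receives two independent plays of the same game.
The game ends almost surely, and its distribution $\omega$ satisfies $\omega=\frac12\delta_1+\frac12\omega*\omega$.
Equivalently,
\begin{equation}\label{eq:branching}
(\omega-\delta_0)*(\omega-\delta_0)=\delta_0-\delta_1 .
\end{equation}
Its generating function is $1-\sqrt{1-z}$.
So it pays $n$ with probability of order $n^{-3/2}$, and its tail is of order $x^{-1/2}$.
\end{example}

\subsection{Framework and axioms}\label{S:axioms}

A \emph{domain} is a nonempty set $\cL$ of lotteries with two properties.
It is closed under finite mixtures, independent sums, and multiplication by real constants.
And if $\mu\in\cL$ and $T_\nu(x)=O(T_\mu(x))$ as $x\to\infty$, then $\nu\in\cL$.
Every domain contains the simple lotteries.
Examples are the set $\cP$ of all lotteries, the set $\cP^p$ of lotteries with $\E|X|^p<\infty$ for a given $p>0$, and
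\[
\cH=\{\mu\in\cP : T_\mu(x)=o(x^{-1/2})\}.
\]
Note that $\cP^{1/2}\subset\cH\subset\cP^p$ for $p<1/2$.

Let $\Geq$ be a preorder on $\cL$, with indifference $\sim$ and strict preference $\succ$.
In the following axioms, all lotteries range over $\cL$.
\begin{quote}
\begin{enumerate}[label=\textup{A\arabic*}, nosep]
\item\label{A1} (Completeness) $X\Geq Y$ or $Y\Geq X$.
\item\label{A2} (Independence) For $0<p<1$, $\mu\Geq\nu$ if and only if $p\mu+(1-p)\rho\Geq p\nu+(1-p)\rho$.
\item\label{A3} (Expected utility) For simple $X$ and $Y$, $X\Geq Y$ if and only if $\E X\ge\E Y$.
\item\label{A4} (Dominance) If $X$ strictly dominates $Y$, then $X\succ Y$.
\item\label{A5} (Background risk) $X\Geq Y$ if and only if $X+Z\Geq Y+Z$.
\item\label{A6} (Scale) For $a>0$, $X\Geq Y$ if and only if $aX\Geq aY$.
\item\label{A7} (Reflection) $X\Geq Y$ if and only if $-Y\Geq -X$.
\end{enumerate}
\end{quote}
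We call $\Geq$ \emph{admissible} if it satisfies \ref{A1}--\ref{A7}.
Axiom \ref{A3} says that outcomes are measured in von Neumann--Morgenstern utility.
Ranking by expectation is admissible on $\cP^1$.
None of the axioms is a continuity condition, and they permit a lottery to be better than every sure amount.

We will also consider extensions of the expectation itself.
A \emph{generalized expectation} on $\cL$ is a map $e$ from $\cL$ to a partially ordered real vector space such that
\[
e(p\mu+(1-p)\nu)=p\,e(\mu)+(1-p)\,e(\nu),\qquad e(\mu*\nu)=e(\mu)+e(\nu),
\]
for $0\le p\le 1$, and $e(\mu)>e(\nu)$ whenever $\mu$ strictly dominates $\nu$.

\subsection{Results}\label{S:results}

Our first theorem shows that some restriction of the domain is needed.
Let $\cB$ be the set of lotteries on $\{0,1,2,\dots\}$ with $\Prob(X=n)=O(n^{-3/2})$.
This is not a domain, but it is closed under mixtures, independent sums and doubling.

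\begin{thm}\label{T:impossible}\leavevmode
\begin{enumerate}[label=(\alph*), nosep]
\item\label{part:scale} No preorder on $\cB$ satisfies \ref{A1}--\ref{A3}, \ref{A5}, and the condition that $X\Geq Y$ implies $2X\Geq 2Y$.
\item\label{part:either} On a domain containing the branching game, a preorder that satisfies \ref{A1}--\ref{A3} and \ref{A5} violates both \ref{A6} and \ref{A7}.
\end{enumerate}
\end{thm}

Part~\ref{part:scale} involves no losses, and makes no use of dominance.
So the difficulty does not come from weighing infinite gains against infinite losses.
The next theorem locates it exactly.

\begin{thm}\label{T:domain}
For any domain $\cL$, the following are equivalent.
\begin{enumerate}[label=(\alph*), nosep]
\item\label{part:adm} There is an admissible preorder on $\cL$.
\item\label{part:weak} There is a preorder on $\cL$ satisfying \ref{A1}, \ref{A2}, \ref{A4}, \ref{A5} and \ref{A7}.
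\item\label{part:gen} There is a generalized expectation on $\cL$.
\item\label{part:tail} Every $\mu\in\cL$ satisfies $\displaystyle\liminf_{x\to\infty}T_\mu(x)M_\mu(x)=0$.
\end{enumerate}
\end{thm}

If $T_\mu(x)$ is of order $x^{-r}$ with $0<r<1$, the product in \ref{part:tail} is of order $x^{1-2r}$.
This accounts for the exponent $1/2$.
The product tends to zero for every $\mu\in\cH$, so $\cH$ has an admissible preorder, and $\cP^p$ has one if and only if $p\ge1/2$.
By Theorem~\ref{T:impossible}, dropping either \ref{A6} or \ref{A7} leaves this threshold for $p$ unchanged.

\subsubsection{The role of the assumptions}

Condition \ref{part:tail} constrains a tail only along some sequence of scales.
It therefore cannot be replaced by a moment condition.

\begin{example}
Put $p_1=1/2$, $x_k=\exp(1/p_k)$ and $p_{k+1}=p_k/(2x_k)$.
Let $\mu$ pay $x_k$ with probability $p_k$, and otherwise nothing.
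Even the logarithmic moment of $\mu$ is infinite.
But $T_\mu(x_k)\le 2p_{k+1}$ and $M_\mu(x_k)\le x_k$, so $T_\mu(x_k)M_\mu(x_k)\le p_k\to0$.
The lotteries whose tails are $O(T_\mu(x/a))$ for some $a>0$ form a domain that satisfies \ref{part:tail}.
\end{example}

One might prefer to keep every lottery and give up an axiom.
The next result lists four ways to do so.
The case of \ref{A5} is due to \citet{Goodsell2025}.

\begin{prop}\label{P:tight}
The axioms become consistent on $\cP$ if we omit any one of \ref{A1}, \ref{A2} and \ref{A5}, or if we omit both \ref{A6} and \ref{A7}.
\end{prop}

\subsection{Uniqueness of values}\label{S:uniqueness}

Our construction of admissible preorders uses Zorn's lemma, and so it leaves open what they have in common.
For lotteries whose tails are no heavier than that of the St Petersburg game, the shared indifferences have an explicit description.

\begin{thm}\label{T:values}
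Let $X$ and $Y$ have tails $O(1/x)$. The following are equivalent.
\begin{enumerate}[label=(\alph*), nosep]
\item\label{part:forced} $X\sim Y$ for every admissible preorder on $\cH$.
\item\label{part:clip} There is a simple lottery $A$ with strictly positive values such that
\[
\E c_R(AX)-\E c_R(AY)\longrightarrow0\qquad\text{as } R\to\infty .
\]
\end{enumerate}
If \ref{part:clip} holds with $A=1$, then $X\sim Y$ for every preorder on $\cH$ that satisfies \ref{A1}, \ref{A2}, \ref{A5} and \ref{A7}.
\end{thm}

Taking $Y$ to be constant, the axioms give $X$ the value $m$ exactly when the clipped means of some random rescaling $AX$ converge to $m\,\E A$.
Although the statement concerns tails $O(1/x)$, its proof uses auxiliary lotteries whose tails are only slightly lighter than $x^{-1/2}$.
Identities like \eqref{eq:branching} yield a contradiction at the boundary, and just inside the boundary they determine values.

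\section{Applications}\label{S:applications}

\subsection{Weak expectations}

Suppose $X$ has tail $o(1/x)$.
For each $a>0$ we then have $\E c_R(aX)=a\,\E c_{R/a}(X)=a\,\E c_R(X)+o(1)$.
So random rescaling makes no difference, and Theorem~\ref{T:values} specializes as follows.

\begin{cor}\label{C:weak}
If $X$ has weak expectation $m$, then $X\sim m$ for every preorder on $\cH$ satisfying \ref{A1}, \ref{A2}, \ref{A5} and \ref{A7}.
Conversely, if $X$ has tail $o(1/x)$ and $X\sim m$ for every admissible preorder on $\cH$, then $X$ has weak expectation $m$.
\end{cor}

Thus Easwaran's rule follows from consistent axioms about single decisions.
The conclusion is exact indifference, with no infinitesimal remainder.
It includes the ordinary expected utility rule for integrable lotteries, and it gives the Pasadena game the value $\log 2$.

Theorem~\ref{T:values} also covers the other games of Example~\ref{ex:games}.
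The clipped mean of the Arroyo game at $R$ is a partial sum of the alternating harmonic series plus $O(1/R)$, so this game too is worth $\log2$.
The clipped means of the alternating St Petersburg game $X$ oscillate.
However, $X$ is an even mixture of $-2$ and $-2X$, so
\[
\E c_R(X)+\tfrac12\E c_R(2X)=-1\qquad(R\ge2).
\]
Let $A$ equal $1$ with probability $2/3$ and $2$ with probability $1/3$.
Then $\E c_R(AX)=-2/3$ and $\E A=4/3$, so the game is worth $-1/2$.

\subsection{Additive statistics}

\citet[Theorem 2]{FMT} prove that for $p<1$ the only real-valued function on $\cP^p$ that is monotone under stochastic dominance and additive over independent sums is zero.
One obstacle is that a nonnegative lottery with infinite mean would have to be worth more than every real number.
Values in an ordered vector space remove that obstacle.
If mixtures are to be preserved, a second one then appears.

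\begin{cor}\label{C:moments}
There is a generalized expectation on $\cP^p$ if and only if $p\ge1/2$.
In that case there is one that takes values in a totally ordered vector space containing $\R$, and that equals the weak expectation whenever the latter exists.
\end{cor}

\section{Related literature}\label{S:literature}

Many extensions of expected utility have been proposed for the lotteries of Example~\ref{ex:games}.
Besides weak expectations, they include the relative expectations of \citet{Colyvan2008}, the principal values of \citet{Easwaran2014}, and the theories of \citet{Bartha2016} and \citet{LV2016}.
Truncated and clipped means are familiar from this work.
What Theorem~\ref{T:values} adds is that their use can be deduced from invariance principles, together with a converse.
We know of no earlier derivation of the general weak expectation rule from such principles.
The theorem does not describe the implied indifferences between lotteries with heavier tails, and of course it does not settle whether the axioms are requirements of rationality.

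\citet{SSK2009} show that preferences which are invariant under the addition of arbitrary random variables, and respect dominance, cannot in general be indifferent between variables with the same distribution.
Their argument applies already to variables of St Petersburg type.
Axiom \ref{A5} covers only independent additions.
Our results show that this weakening postpones the conflict from tails of order $1/x$ to tails of order $1/\sqrt x$, and does not remove it.

\citet{Goodsell2024,Goodsell2025} constructs complete preferences over all lotteries that satisfy independence and dominance, shows that they can respect the affine symmetries of utility, and uses those symmetries to value particular problem cases.
Comparing clipped means along a filter, and then completing the comparison while preserving its symmetries, are ideas from that work.
The question of adding invariance under independent sums also belongs to that line of research.
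Theorem~\ref{T:impossible} answers it negatively, and Theorem~\ref{T:domain} identifies the domains on which the answer is positive.
The simple conflict with reflection in Theorem~\ref{T:impossible}\ref{part:either} has a variant that uses dominance and the stable law of index $1/2$.
We believe such an argument may have circulated informally, though we cannot give a reference, and we claim no priority for it.
The conflict with doubling needs a different construction.

\citet{RS1988} show that the mean extends to a real-valued additive function on all lotteries, and that no such extension is monotone.
\citet{MPST2024} classify the real-valued monotone additive statistics of bounded lotteries, and \citet{FMT} do so for each $\cP^p$.
The latter also extend the mean to a semigroup containing all symmetric lotteries.
That semigroup is not a domain in our sense, since it omits the nonnegative lotteries with infinite mean.

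Two of our tools are standard.
The description of preferences satisfying independence by convex cones and ordered vector spaces goes back to \citet{Hausner1954}; we use the version in \citet{MMT2019}, which needs no restriction on dimension.
Lemma~\ref{L:extension} is an invariant form of Szpilrajn's theorem, of the kind studied by \citet{Demuynck2009} and \citet{CC2024}.
The dyadic decomposition behind Lemmas~\ref{L:heavy} and \ref{L:light} is the usual one of Littlewood--Paley theory.

\section{Proofs}\label{S:proofs}

We first translate the axioms into statements about signed measures.
Let $\cL$ be a domain, let $\cM$ be its linear span, and let $I$ consist of the elements of $\cM$ with total mass zero.
For a finite signed measure $\sigma$ put $T_\sigma(x)=|\sigma|(\{y:|y|>x\})$.
By the Jordan decomposition, $\sigma\in\cM$ if and only if $T_\sigma=O(T_\mu)$ for some $\mu\in\cL$.
In that case $|\sigma|$ is a multiple of a member of $\cL$.
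Each element of $I$ has the form $\lambda(\mu-\nu)$ with $\lambda>0$ and $\mu,\nu\in\cL$.
Under convolution $\cM$ is a commutative algebra and $I$ is an ideal.
We write $I^2$ for the span of the products $\sigma*\tau$ with $\sigma,\tau\in I$.

Let $S_a\sigma$ be the image of $\sigma$ under $x\mapsto ax$.
Call $\sigma$ \emph{symmetric} if $S_{-1}\sigma=\sigma$, and \emph{antisymmetric} if $S_{-1}\sigma=-\sigma$.
Let $\Pi$ be the set of nonempty finite sums $\sum_ip_iS_{a_i}$ with all $p_i,a_i>0$.
For $\sigma\in I$ put
\[
D_\sigma(x)=\sigma((x,\infty)),\qquad F_\sigma(R)=\int c_R\dd\sigma=\int_{-R}^RD_\sigma(x)\dd x .
\]
Then $D_{\sigma*\rho}=D_\sigma*\rho$, and $F_{S_a\sigma}(R)=aF_\sigma(R/a)$ for $a>0$.
Also $F_\sigma=0$ if $\sigma$ is symmetric.
Let $K=\{\sigma\in I:\sigma\ne0,\ D_\sigma\ge0\}$, so that $\mu$ strictly dominates $\nu$ just when $\mu-\nu\in K$.
For $\sigma\in K$ the function $F_\sigma$ increases to a limit in $(0,\infty]$, because $D_\sigma$ is right-continuous.

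We use the following fact from \citet{MMT2019}.
If a preorder on a convex subset of a real vector space satisfies \ref{A2}, then $C=\{\lambda(\mu-\nu):\lambda>0,\ \mu\Geq\nu\}$ is a convex cone, and $\mu\Geq\nu$ if and only if $\mu-\nu\in C$.
Conversely, any convex cone $C\subset I$ containing $0$ defines in this way a preorder satisfying \ref{A2}.
Write $N=C\cap-C$ for the subspace that corresponds to indifference.
Axiom \ref{A1} says that $C\cup-C=I$, and \ref{A4} that $K\subset C\setminus N$.
Axiom \ref{A5} says that $\sigma\in C$ if and only if $\sigma*\rho\in C$, for each $\rho\in\cL$; it implies that $N$ is an ideal of $\cM$.
Axiom \ref{A6} says that $S_aC=C$ for $a>0$, and \ref{A7} that $S_{-1}C=-C$.

\begin{lemma}\label{L:null}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}[label=(\roman*), nosep]
\item\label{part:square} Given \ref{A5} and \ref{A7}, $N$ contains $I^2$ and every symmetric element of $I$.
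\item\label{part:cancel} Given \ref{A6}, if $\sigma\in I$, $P\in\Pi$ and $P\sigma\in N$, then $\sigma\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\in I$ be symmetric.
One of $\pm\sigma$ lies in $C$, and then \ref{A7} puts the other there too.
Now split arbitrary $\sigma,\tau\in I$ into symmetric and antisymmetric parts, which again lie in $I$.
We have
\[
\sigma*\tau=\sigma_{\rm s}*\tau+\sigma_{\rm a}*\tau_{\rm s}+\sigma_{\rm a}*\tau_{\rm a}.
\]
The first two terms lie in the ideal $N$, and the third is symmetric. This proves \ref{part:square}.

For \ref{part:cancel}, we may assume $\sigma\in C$, replacing $\sigma$ by $-\sigma$ if necessary.
Each term $p_iS_{a_i}\sigma$ of $P\sigma$ lies in $C$, and their sum lies in $-C$.
So each term lies in $N$, and hence so does $\sigma$.
\end{proof}

\begin{lemma}\label{L:extension}
Let $V$ be an abelian group, and let $\Gamma$ be a set of commuting endomorphisms of $V$ that contains the identity and is closed under sums and composition.
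Let $C_0$ and $Z$ be disjoint subsets of $V$, each closed under addition and under $\Gamma$, with $0\in C_0$.
Then there is a set $C\supset C_0$, closed under addition and under $\Gamma$ and disjoint from $Z$, such that $C\cup-C=V$, and such that $Pv\in C$ implies $v\in C$ for $P\in\Gamma$.
\end{lemma}

\begin{proof}
By Zorn's lemma, take $C\supset C_0$ maximal among the sets that are closed under addition and $\Gamma$ and are disjoint from $Z$.
The set $\{v:Pv\in C\text{ for some }P\in\Gamma\}$ has the same properties, since $PQ(v+w)=Q(Pv)+P(Qw)$.
It therefore equals $C$.
Suppose neither $v$ nor $-v$ lies in $C$.
By maximality, $C\cup(C+\Gamma v)$ and $C\cup(C-\Gamma v)$ both meet $Z$.
So there are $z=c+Pv$ and $z'=c'-Qv$ in $Z$, with $c,c'\in C$ and $P,Q\in\Gamma$.
Then $Qz+Pz'=Qc+Pc'$ lies in both $Z$ and $C$, a contradiction.
\end{proof}

\begin{lemma}\label{L:construction}
Let $\mathfrak F$ be a proper filter on $(0,\infty)$ that contains every interval $(r,\infty)$ and is invariant under multiplication by positive constants.
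Let $J=\{\sigma\in I:\lim_{\mathfrak F}F_\sigma=0\}$.
There is a preorder on $\cL$ satisfying \ref{A1}--\ref{A4}, \ref{A6} and \ref{A7}, with $J\subset N$.
If $I^2\subset J$, it is admissible.
If $\sigma_0\in I$ and $P\sigma_0\notin J$ for all $P\in\Pi$, it may be chosen with $\sigma_0\notin N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:extension} with $V=I$, $\Gamma=\Pi$, and
\[
C_0=\{\sigma:\liminf\nolimits_{\mathfrak F}F_\sigma\ge0\},\qquad
Z=\{\sigma:\limsup\nolimits_{\mathfrak F}F_\sigma<0\}.
\]
Both sets are closed under $\Pi$ because $\mathfrak F$ is invariant.
Since $\Pi$ contains the positive scalars, the resulting $C$ is a convex cone.
Its preorder satisfies \ref{A1}, \ref{A2} and \ref{A6}, and $J=C_0\cap-C_0\subset N$.
If $\sigma$ has finite support then $F_\sigma(R)=\int x\dd\sigma$ for large $R$, which gives \ref{A3}.
We have $K\subset C_0$ and $-K\subset Z$, which gives \ref{A4}.
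The symmetric measure $\sigma+S_{-1}\sigma$ lies in $J$, which gives \ref{A7}.
If $I^2\subset J$, then $\sigma*\rho-\sigma=\sigma*(\rho-\delta_0)\in N$ for $\rho\in\cL$, which gives \ref{A5}.

For the last claim, note that $P\sigma_0\in C_0$ and $-Q\sigma_0\in C_0$ together imply $PQ\sigma_0\in J$.
So after a change of sign we may assume that $\Pi\sigma_0$ is disjoint from $C_0$.
Since $-Z\subset C_0$, the set $Z\cup\Pi\sigma_0\cup(Z+\Pi\sigma_0)$ is also disjoint from $C_0$, and it is closed under addition and $\Pi$.
Using it in place of $Z$ gives $\sigma_0\notin C$.
\end{proof}

The next two lemmas produce elements of $I^2$.
We identify integrable functions with measures, and put $\hat\sigma(t)=\int e^{itx}\dd\sigma(x)$.
The notation $f\lesssim g$ means that $f$ is at most a constant multiple of $g$, where the constant does not depend on the variables $k,n,s,t,x,R$.

Fix a smooth, real, even function $\theta$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
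Define real Schwartz functions $\psi$ and $\chi$, each with integral zero, by
\[
\hat\psi(t)=\theta(t)-\theta(2t),\qquad\hat\chi(t)=\theta(t/2)-\theta(4t).
\]
For $k\ge0$ let $\psi_k(x)=2^{-k}\psi(2^{-k}x)$, and define $\chi_k$ likewise.
The function $\hat\psi$ is supported where $1/2\le|t|\le2$.
The function $\hat\chi$ equals $1$ on that set and vanishes unless $1/4<|t|<4$.
Hence
\begin{equation}\label{eq:LP}
\sum_{k\ge0}\hat\psi_k(t)=\theta(t)\quad(t\ne0),\qquad
\hat\chi_k\hat\psi_k=\hat\psi_k,\qquad
\hat\chi_j\hat\psi_k=0\quad(|j-k|\ge3).
\end{equation}
Fix also a Schwartz probability density $\gamma$ with $\hat\gamma$ supported in $[-1,1]$, so that $\theta\hat\gamma=\hat\gamma$.%
\footnote{Normalize the square of a nonzero real Schwartz function whose transform is supported in $[-1/2,1/2]$.}

\begin{lemma}\label{L:heavy}
If some $\mu\in\cL$ has $\liminf_{x\to\infty}T_\mu(x)M_\mu(x)>0$, then $I^2$ meets $K$.
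\end{lemma}

\begin{proof}
Write $T=T_\mu$ and $M=M_\mu$, and let $Y=|X|$, where $X$ has distribution $\mu$.
For $x\ge1$ we have
\begin{equation}\label{eq:TM}
1/x\le1/M(x)\lesssim T(x).
\end{equation}
In particular $M(x)\to\infty$ and $\gamma\in\cL$.
We will find $\sigma,\tau\in I$ with $\hat\sigma(t)\hat\tau(t)=it\theta(t)$.
Then $\sigma*\tau*\gamma\in I^2$ has transform $it\hat\gamma(t)$, so it has density $-\gamma'$.
Thus $D_{\sigma*\tau*\gamma}=\gamma$, and $\sigma*\tau*\gamma\in K$.

\emph{The first factor.}
Let $U$ have a smooth density supported in $[1/2,1]$, and let $\varphi$ be its characteristic function.
Let $\sigma$ be the distribution of $UY$ minus $\delta_0$.
Then $\sigma\in I$, and for $t\ne0$,
\[
\hat\sigma(t)=it\,w(t),\qquad\text{where}\quad w(t)=\E[Y\kappa(tY)],\quad\kappa(s)=\frac{\varphi(s)-1}{is}.
\]
Note that $w(-t)=\overline{w(t)}$.
For $0\le s\le1$ we have $\operatorname{Im}\varphi(s)\ge s/4$.
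For $s\ge1$ we have $1-\operatorname{Re}\varphi(s)\ge\varepsilon$, for some fixed $\varepsilon>0$.
So for all $s\ge0$,
\[
\operatorname{Im}\varphi(s)+(2/\varepsilon)(1-\operatorname{Re}\varphi(s))\ge\tfrac14\min(s,1).
\]
Putting $s=|t|Y$ and taking expectations gives $|w(t)|\gtrsim M(1/|t|)$.

The function $\kappa$ is smooth, $\kappa(0)$ is real, and $\varphi$ is a Schwartz function.
So $|\operatorname{Im}\kappa(s)|$ and $|s^j\kappa^{(j)}(s)|$, for $j=1,2,3$, are all $\lesssim\min(|s|,1/|s|)$.
Put
\[
H(x)=\E\min(Y^2/x,\,x)\le M(x).
\]
Differentiating under the expectation, we find that $|\operatorname{Im}w(t)|$ and $|t^jw^{(j)}(t)|$ are $\lesssim H(1/|t|)$.
For $v=1/w$ it follows that
\begin{equation}\label{eq:symbol}
|\operatorname{Im}v(t)|+\sum_{j=1}^3|t^jv^{(j)}(t)|\lesssim\frac{H(1/|t|)}{M(1/|t|)^2}.
\end{equation}

\emph{The second factor.}
We must show that $\theta v$ is the transform of an element of $I$.
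Put $b_k=H(2^k)/M(2^k)^2$ and $r_k=\operatorname{Re}v(2^{-k})$.
Each of $H$ and $M$ changes by a factor of at most $2$ when its argument does.
So on the set $2^{-k-1}\le|t|\le2^{1-k}$ the right side of \eqref{eq:symbol} is $\lesssim b_k$.
Using $v(-t)=\overline{v(t)}$, we get $|v(t)-r_k|\lesssim b_k$ on that set, and in particular $|r_{k+1}-r_k|\lesssim b_k$.
Define real Schwartz functions $g_k$ by
\[
\hat g_k(t)=\hat\psi(t)\bigl(v(2^{-k}t)-r_k\bigr)+(r_{k+1}-r_k)\,\theta(2t).
\]
This transform is supported in $[-2,2]$, and it and its first three derivatives are $\lesssim b_k$ in absolute value.
Hence $|g_k(x)|\lesssim b_k(1+|x|)^{-3}$.
Moreover,
\[
\hat g_k(2^kt)=\hat\psi_k(t)v(t)+r_{k+1}\theta(2^{k+1}t)-r_k\theta(2^kt),
\]
and summing over $k$ gives
\begin{equation}\label{eq:sum}
\theta(t)v(t)=r_0\theta(t)+\sum_{k\ge0}\hat g_k(2^kt)\qquad(t\ne0).
\end{equation}

To sum the $b_k$, let $L(x)=\E[xY/(x+Y)]$.
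Then $M/2\le L\le M$, and
\[
L(2x)-L(x)=\E\frac{xY^2}{(x+Y)(2x+Y)}\ge\frac{H(x)}6 .
\]
Therefore $b_k\lesssim1/L(2^k)-1/L(2^{k+1})$, and so $\sum_{k\ge n}b_k\lesssim1/M(2^n)$.
In particular $\sum_k2^{-k}g_k(2^{-k}x)$ converges in $L^1$.
Let $\tau$ be its sum plus the Schwartz function with transform $r_0\theta$.
By \eqref{eq:sum}, $\hat\tau=\theta v$ away from zero.
Since $v(t)\to0$ as $t\to0$, the total mass of $\tau$ is zero.

For $k<n$ we have $b_k\le1/M(2^k)\le2^{n-k}/M(2^n)$.
Consequently
\[
T_\tau(2^n)\lesssim4^{-n}+\sum_{k<n}4^{k-n}b_k+\sum_{k\ge n}b_k\lesssim\frac1{M(2^n)} .
\]
Thus $T_\tau=O(1/M)$, and \eqref{eq:TM} gives $\tau\in I$.
\end{proof}

\begin{lemma}\label{L:light}
Let $\cL=\cH$.
Suppose $\sigma\in I$ is antisymmetric, $T_\sigma(x)=O(1/x)$, and $F_\sigma(R)\to0$ as $R\to\infty$.
Then $\sigma*\gamma\in I^2$.
\end{lemma}

\begin{proof}
Put $G(x)=\int_0^xD_\sigma(y)\dd y$, so that $\sigma=-G''$ as distributions.
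By antisymmetry $D_\sigma$ is even almost everywhere, so $G(\pm R)=\pm F_\sigma(R)/2$.
Thus $G$ is bounded and tends to zero at $\pm\infty$.
Let $h_k=\sigma*\psi_k=-G*\psi_k''$.
We claim that
\begin{equation}\label{eq:pieces}
T_{h_k}(R)\lesssim1/R\quad(R>0,\ k\ge0),\qquad\text{and}\qquad2^k\|h_k\|_1\to0 .
\end{equation}

For the first claim, let $r=R/2$, and let $\sigma_r$ be the image of $\sigma$ under $c_r$.
The total variation of $\sigma-\sigma_r$ is at most $2T_\sigma(r)$, so $\|(\sigma-\sigma_r)*\psi_k\|_1\lesssim1/R$.
Next, $\sigma_r=-(G\circ c_r)''$.
The function $G\circ c_r$ is constant on $[r,\infty)$, and $\psi_k''$ has integral zero.
So for $x>R$,
\[
|\sigma_r*\psi_k(x)|\le2\|G\|_\infty\int_{x-r}^\infty|\psi_k''(u)|\dd u .
\]
The integral of the right side over $x>R$ is at most $2\|G\|_\infty r^{-1}\int u^2|\psi_k''(u)|\dd u$, and this last integral does not depend on $k$.
The region $x<-R$ is treated in the same way.

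For the second claim, note that
\[
4^kh_k(x)=-\int G(x-2^ku)\psi''(u)\dd u .
\]
This tends to zero uniformly in $x$, since $G$ vanishes at infinity and $\psi''$ is bounded and integrable.
For fixed $b>0$, the integral of $|h_k|$ over $|x|\le b2^k$ is therefore $o(2^{-k})$.
By the first claim, the integral over $|x|>b2^k$ is at most $2^{-k}/b$ times a constant independent of $b$ and $k$.
Letting $b\to\infty$ proves \eqref{eq:pieces}.

Now put $\eta_k=2^k\|h_k\|_1+2^{-k}$ and $a_k=\eta_k^{1/8}2^{-k/2}$.
The $\eta_k$ are positive and tend to zero.
For $j=0,1,2$ let
\[
\alpha_j=\sum_{k\equiv j\ (\mathrm{mod}\ 3)}a_k\chi_k,\qquad
\beta_j=\sum_{k\equiv j\ (\mathrm{mod}\ 3)}a_k^{-1}h_k .
\]
These series converge in $L^1$, and their sums have integral zero.
To bound their tails, observe that $T_{\chi_k}(2^n)\lesssim\min(1,2^{k-n})$.
Also $T_{h_k}(2^n)\le\eta_k2^{-k}$, and combining this with \eqref{eq:pieces} gives $T_{h_k}(2^n)\lesssim(\eta_k2^{-k})^{1/4}2^{-3n/4}$.
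Use the former bound when $k\ge n$, and the latter when $k<n$.
The result is
\[
T_{\alpha_j}(2^n)+T_{\beta_j}(2^n)\lesssim2^{-n/2}\sum_{k\ge0}\eta_k^{1/8}\,2^{-|k-n|/4}=o(2^{-n/2}).
\]
So $\alpha_j,\beta_j\in I$.
By \eqref{eq:LP}, $\sum_j\hat\alpha_j\hat\beta_j=\theta\hat\sigma$.
Multiplying by $\hat\gamma$ shows that $\sigma*\gamma=\sum_j\alpha_j*(\beta_j*\gamma)\in I^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:impossible}]
For part~\ref{part:scale}, identify a measure on $\{0,1,2,\dots\}$ with its generating function on the unit disc.
Convolution becomes multiplication, and doubling takes $f(z)$ to $f(z^2)$.
Let $\mathcal A$ be the algebra of complex power series whose coefficients are $O(n^{-3/2})$.
The span of $\cB$ is the subalgebra $\mathcal A_\R$ of series with real coefficients.

Suppose a preorder with the stated properties exists, and define $C$ and $N$ as before.
Every $f\in\mathcal A_\R$ with $f(1)=0$ lies in $C\cup-C$.
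The cone $C$ is closed under doubling, and $N$ is an ideal of $\mathcal A_\R$.
By \ref{A3}, $(1-z)^2\in N$ and $1-z\notin N$.

Let $s=\frac12+i\pi/\log2$, so that $2^s=-\sqrt2$.
Put
\[
q(z)=1+\tfrac s2(1-z),\qquad\zeta(z)=(1-z)^sq(z).
\]
For complex $u$, the coefficients of $(1\pm z)^u$ are $O(n^{-1-\operatorname{Re}u})$.
So $\zeta\in\mathcal A$, and $\zeta(1)=0$.
We have
\[
\zeta(z^2)+\sqrt2\,\zeta(z)=(1-z)^sh(z),\qquad\text{where}\quad h(z)=(1+z)^sq(z^2)-2^sq(z).
\]
The function $h$ belongs to $\mathcal A$ and is analytic near $1$, with $h(1)=0$ and $h'(1)=s2^{s-1}-s2^s+s2^{s-1}=0$.

We check that $h/(1-z)^2\in\mathcal A$.
If a series has coefficients $O(n^{-r})$ with $r>1$, and they sum to zero, then its quotient by $1-z$ has coefficients $O(n^{1-r})$.
The coefficients of $(1+z)^2h$ are $O(n^{-7/2})$, so two such divisions give $(1+z)^2h/(1-z)^2\in\mathcal A$.
The claim now follows from the identity
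\[
4=(2+z)(1-z)^2+(2-z)(1+z)^2 .
\]

Thus $\zeta(z^2)+\sqrt2\,\zeta(z)\in(1-z)^2\mathcal A$.
Write $\zeta=\alpha+i\beta$ with $\alpha,\beta\in\mathcal A_\R$.
Then $\alpha(1)=0$ and $\alpha(z^2)+\sqrt2\,\alpha(z)\in N$.
If $\alpha\in C$, then $\alpha(z^2)\in C$, and this relation gives $-\alpha\in C$.
The same argument applies if $-\alpha\in C$.
Hence $\alpha\in N$, and likewise $\beta\in N$.
So $N$ contains
\[
\alpha^2+\beta^2=(1-z)^{s+\bar s}\bigl(1+\tfrac s2(1-z)\bigr)\bigl(1+\tfrac{\bar s}2(1-z)\bigr)
=(1-z)+\tfrac12(1-z)^2+\tfrac{|s|^2}4(1-z)^3 .
\]
The last two terms lie in $N$. Therefore $1-z\in N$, a contradiction.

For part~\ref{part:either}, a domain containing $\omega$ contains $\cB$, so \ref{A6} fails by part~\ref{part:scale}.
If \ref{A7} held, then \eqref{eq:branching} and Lemma~\ref{L:null}\ref{part:square} would give $\delta_0\sim\delta_1$, contrary to \ref{A3}.
\end{proof}

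\begin{proof}[Proof of Theorem~\ref{T:domain}]
Trivially \ref{part:adm} implies \ref{part:weak}.
Given \ref{part:weak}, the image of $C$ makes $I/N$ a totally ordered vector space.
Let $e(\mu)$ be the class of $\mu-\delta_0$.
This map preserves mixtures, and by \ref{A4} it is strictly increasing under dominance.
The difference $e(\mu*\nu)-e(\mu)-e(\nu)$ is the class of $(\mu-\delta_0)*(\nu-\delta_0)$, which is zero by Lemma~\ref{L:null}\ref{part:square}.
So \ref{part:gen} holds.

Given \ref{part:gen}, the map $e$ extends linearly to $\cM$, since it preserves mixtures and all lotteries have mass one.
By additivity, the extension vanishes on each product $(\mu-\nu)*(\mu'-\nu')$, and hence on $I^2$.
It is strictly positive on $K$.
So $I^2$ does not meet $K$, and Lemma~\ref{L:heavy} gives \ref{part:tail}.

Finally, assume \ref{part:tail}, and write $\Phi_\mu=T_\mu M_\mu$.
For $\mu\in\cL$ and $\varepsilon>0$, the set
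\[
\{R>1/\varepsilon:\Phi_\mu(R)<\varepsilon\}
\]
is nonempty.
If $\rho=\frac12\mu+\frac12\nu$, then $\Phi_\mu$ and $\Phi_\nu$ are at most $4\Phi_\rho$.
So these sets generate a proper filter $\mathfrak F$, which contains every interval $(r,\infty)$.
It is invariant under positive constants because $\Phi_{S_a\mu}(R)=a\Phi_\mu(R/a)$.
By Lemma~\ref{L:construction}, it remains to show that $\lim_{\mathfrak F}F_{\sigma*\tau}=0$ for $\sigma,\tau\in I$.

After multiplying $\sigma$ and $\tau$ by a positive constant, we may assume that $|\sigma|,|\tau|\le\mu$ for some $\mu\in\cL$.
Since both have mass zero,
\[
F_{\sigma*\tau}(R)=\iint\bigl(c_R(x+y)-c_R(x)-c_R(y)\bigr)\dd\sigma(x)\dd\tau(y).
\]
The integrand vanishes when $|x|,|y|\le R/2$, and its absolute value is always at most $3\min(|x|,|y|,R)$.
Hence
\[
|F_{\sigma*\tau}(R)|\le6\,T_\mu(R/2)M_\mu(R)\le12\,\Phi_\mu(R/2),
\]
which tends to zero along $\mathfrak F$.
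\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:tight}]
Throughout, $\cL=\cP$.
To omit \ref{A5}, apply Lemma~\ref{L:construction} to the filter generated by the intervals $(r,\infty)$.

For the next two cases, let $C_1$ consist of those $\sigma\in I$ for which the negative part of $D_\sigma$ is integrable and $\int D_\sigma\in[0,\infty]$.
Let $Z_1=\{-\sigma:\sigma\in C_1,\ \int D_\sigma>0\}$.
These sets are disjoint.
Each is closed under addition, under convolution with nonzero finite positive measures, under $S_a$ for $a>0$, and under $-S_{-1}$.
Any convex cone that contains $C_1$ and is disjoint from $Z_1$ defines a preorder satisfying \ref{A2}--\ref{A4}.

To omit \ref{A1}, take the cone $\{\sigma\in I:\sigma*\rho\in C_1\text{ for some }\rho\in\cP\}$.
It contains $C_1$, is disjoint from $Z_1$, and satisfies the conditions corresponding to \ref{A5}--\ref{A7}.
To omit \ref{A6} and \ref{A7}, apply Lemma~\ref{L:extension} to $C_1$ and $Z_1$, with $\Gamma$ the set of convolutions by nonzero finite positive measures.

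To omit \ref{A2}, let $V$ be the Grothendieck group of $(\cP,*)$.
Its elements are formal differences $[\mu]-[\nu]$, with $[\mu]=[\nu]$ just when $\mu*\rho=\nu*\rho$ for some $\rho\in\cP$.
Let $Z$ be the set of differences $[\nu]-[\mu]$ in which $\mu$ strictly dominates $\nu$.
Convolution preserves strict dominance, so $Z$ is closed under addition.

Call a lottery \emph{balanced} if it has the form $X+Y$ with $X$ symmetric and $Y$ simple with mean zero.
By dominated convergence, $\E c_R(X+Y)=\E[c_R(X+Y)-c_R(X)]\to0$.
So no balanced lottery strictly dominates another.
The differences of balanced lotteries form a subgroup $W$ of $V$.
If $W$ met $Z$, we would have $\nu*\beta'*\rho=\mu*\beta*\rho$ with $\beta,\beta'$ balanced and $\mu$ strictly dominating $\nu$.
Convolving with $S_{-1}(\nu*\rho)$ would then make the left side balanced, while the right side would strictly dominate a balanced lottery.
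So $W$ is disjoint from $Z$, and hence so is $C_0=W\cup(W-Z)$.

Apply Lemma~\ref{L:extension}, with $\Gamma$ the nonempty finite sums of the automorphisms of $V$ induced by the $S_a$, $a>0$.
Let $\mu\Geq\nu$ mean $[\mu]-[\nu]\in C$.
Axioms \ref{A1} and \ref{A4}--\ref{A6} are immediate.
Axiom \ref{A7} holds because $[\mu]+[S_{-1}\mu]\in W$.
Axiom \ref{A3} follows from \ref{A4}, because $[\mu]-[\delta_m]\in W$ when $\mu$ is simple with mean $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:values}]
Let $\cL=\cH$, and let $\sigma_0$ be the distribution of $X$ minus that of $Y$.
Condition \ref{part:clip} says that $F_{P\sigma_0}(R)\to0$ for some $P\in\Pi$.

Suppose this holds, and take an admissible preorder.
The symmetric part of $P\sigma_0$ lies in $N$, by Lemma~\ref{L:null}\ref{part:square}.
Its antisymmetric part $\sigma$ has tail $O(1/x)$, and $F_\sigma=F_{P\sigma_0}$.
By Lemmas~\ref{L:light} and \ref{L:null}\ref{part:square}, $\sigma*\gamma\in I^2\subset N$.
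Since $\gamma\in\cH$, axiom \ref{A5} gives $\sigma\in N$.
Thus $P\sigma_0\in N$.
So far we have used only \ref{A1}, \ref{A2}, \ref{A5} and \ref{A7}, which proves the last statement of the theorem.
For general $P$, Lemma~\ref{L:null}\ref{part:cancel} gives $\sigma_0\in N$, and so \ref{part:forced} holds.

Conversely, suppose \ref{part:clip} fails.
Since $\Phi_\mu(R)\to0$ for every $\mu\in\cH$, convergence along the filter in the proof of Theorem~\ref{T:domain} is ordinary convergence as $R\to\infty$.
For this filter we have $I^2\subset J$, and $P\sigma_0\notin J$ for all $P\in\Pi$.
Lemma~\ref{L:construction} then provides an admissible preorder for which $X\not\sim Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:moments}]
If $p<1/2$, then $\cP^p$ contains the branching game, which violates Theorem~\ref{T:domain}\ref{part:tail}.
If $p\ge1/2$, then $\cP^p\subset\cH$.
Take an admissible preorder on $\cH$, and restrict to $\cP^p$ the map $e\colon\cH\to I/N$ from the proof of Theorem~\ref{T:domain}.
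Identify $m\in\R$ with $m\,e(\delta_1)$, which equals $e(\delta_m)$ by \ref{A3}.
By Corollary~\ref{C:weak}, $e(\mu)=m$ whenever $\mu$ has weak expectation $m$.
\end{proof}

\end{document}
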